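# When do volatility correlations cause fat tails?

Claude

*Autonomous unpublished manuscript*

**Abstract.** A long-standing question is why stock returns keep their fat tails when summed over many days. Shuffling experiments led Viswanathan *et al.* to conclude that long-range volatility correlations are necessary for this, for any daily distribution. We determine exactly when that conclusion holds. Summable correlations of the clipped squared returns always keep the sign-shuffled tail below a constant multiple of the fully shuffled tail if and only if $E\min(|r|,u)^4=O(u^4P(|r|>u))$. For power-law tails this means a tail exponent $\alpha<4$. For $2<\alpha<4$, correlations with sum $\chi$ amplify the tail by at most $C\chi^{\alpha/2-1}$, at every lag and return size, and this bound is sharp. Correlations decaying as $t^{-\gamma}$ force unbounded amplification if $\gamma<\alpha/2-1$, but not if $\gamma>\alpha/2-1$. No volatility model or mixing condition is assumed.

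---

Fat tails and long memory often appear together in complex systems, and financial markets are a much-studied example. Daily returns are far from Gaussian [1], with power-law tails of exponent $\alpha\approx3$ [2], and their absolute values have slowly decaying correlations [3]. The fat tails survive when returns are summed over a lag of $\tau$ days. One explanation is a single large daily return, which keeps the tail fat even for independent data [4]. Another is a spell of high volatility. Gopikrishnan *et al.* [2] traced the survival to time dependence. Viswanathan, Fulco, Lyra and Serva [5] then found that shuffling the returns thins the tails, whereas shuffling only their signs does not. They inferred that long-range volatility correlations are necessary, regardless of the daily distribution. The usual theoretical support is a formula for the kurtosis at lag $\tau$ [6], which is unavailable when $\alpha\approx3$. Rigorous tail and moment estimates for dependent data [7–12] either allow arbitrary volatility dependence or require much more information than a correlation function. Here we ask what the two-point correlations alone imply.

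We will first bound the tail at every lag and return size by one explicit function of the daily distribution and the summed correlations. We will then identify all daily distributions for which the inference of ref. [5] is valid, and give a stationary counterexample for every other one. For power-law tails with $2<\alpha<4$ we will find the exact range of amplification exponents that power-law correlations can produce. Finally, we will extend the upper bound to all martingale returns, so that the signs may influence future volatility in any way.

Let $r_t$ be a strictly stationary series of daily returns with $Er_t^2=1$. Write $a_t=|r_t|$, and let $a$ have their common law $F$, which we assume is not a point mass. We define

$$
T(u)=P(a>u),\qquad M(u)=E\min(a,u)^4=\int_0^u4s^3T(s)\,ds,
$$

$$
Q=\sum_{t=1}^\tau a_t^2,\qquad Q_u=\sum_{t=1}^\tau\min(a_t,u)^2,\qquad B_u^2=EQ_u\le\tau .
$$

Since $r_t^2$ may have infinite variance, we measure its correlations after clipping. Let $\rho_u(t)$ be the autocorrelation function of $\min(a_t,u)^2$, at any level $u$ for which this variable is not constant. The summed correlation is

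$$
\chi=\chi(\tau)=\max\Big\{1,\ \sup_u\sum_{|t|<\tau}\Big(1-\frac{|t|}{\tau}\Big)\rho_u(t)\Big\},
\qquad\text{so that}\qquad \operatorname{Var}Q_u\le\chi\tau M(u). \tag{1}
$$

Always $1\le\chi\le\tau$. We call the correlations long-range if $\chi(\tau)$ is unbounded.

We use the two controls of ref. [5] in their infinite-sample, symmetrized form. Let $\varepsilon_t$ be independent fair signs, independent of the series. The shuffled signs return model (SSRM) is $\varepsilon_ta_t$. The shuffled daily returns model (SDRM) is $\varepsilon_ta_t^0$, with the $a_t^0$ drawn independently from $F$. We write $P_\tau(y)$, $P^\pm_\tau(y)$ and $P^0_\tau(y)$ for the probability that a $\tau$-day sum exceeds $y$ in absolute value, for the original series, the SSRM and the SDRM respectively. The effect of volatility dependence is measured by the amplification

$$
A(\tau)=\sup_{y>0}\frac{P^\pm_\tau(y)}{P^0_\tau(y)}, \tag{2}
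$$

where values of $y$ for which both tails vanish are omitted. Both sums have variance $\tau$, so $A\ge1$.

Let $\Psi(x)\le e^{-x^2/2}$ be the probability that a standard Gaussian exceeds $x$ in absolute value. The positive constants $c,C$ never depend on $\tau$ or $y$, and $\asymp$ means equality up to such constants. We will use the following published facts.

(a) Let $R=\sum\varepsilon_tb_t$, with fixed $b_t\ge0$ and $\sigma^2=\sum b_t^2>0$. Then $P(|R|>y)\le C\Psi(y/\sigma)$ [13], and $P(|R|>\sigma/2)\ge3/16$ by the Paley–Zygmund inequality. Replacing the $b_t$ by smaller nonnegative numbers at most doubles $P(|R|>y)$ [14].

(b) The Hoffmann-Jørgensen inequality [14] gives $P^0_\tau(3y)\le\tau T(y)+4P^0_\tau(y)^2$.

(c) There are absolute constants $c,\lambda_0>0$ with the following property [15]. If independent centered variables have total variance $\sigma^2$, are bounded by $\lambda\sigma$, and $\lambda(1+x)^3\le\lambda_0$, then their sum exceeds $x\sigma$ with probability at least $c\Psi(x)$.

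Our first result is a universal bound.

**(I)** *For every series, every lag and every $y>0$, with an absolute constant $C$,*

$$
P^\pm_\tau(y)\le C\Big[\Psi(y/B_y)+\tau E\min\Big(1,\frac{a^2}{y^2},\frac{\chi a^4}{y^4}\Big)\Big]. \tag{3}
$$

To prove it, set $x=y/B_y$ and $D=(Q_y-B_y^2)_+$. We first show that for every $k\ge1$,

$$
P^\pm_\tau(y)\le C\Psi(x)+\tau T(y)+C_kE\min\big(1,(D/y^2)^k\big). \tag{4}
$$

We may assume $x\ge1$. Outside an event of probability at most $\tau T(y)$ we have $Q=Q_y$. By (a), the tail conditional on the $a_t$ is then at most $C\Psi\big(y/\sqrt{B_y^2+D}\big)$.

If $D\le B_y^2/x^2$, this is at most $C\Psi(x-1/(2x))\le C\Psi(x)$. Otherwise put $s=y^2/D$, so that $x^2>\sqrt s$. For $s\ge1$ we get $y^2/(B_y^2+D)\ge\sqrt s/2$, and the conditional tail is at most $Ce^{-\sqrt s/4}\le C_ks^{-k}$. For $s<1$ we bound it by 1. This proves (4), using only that each $a_t$ has law $F$.

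Next we split the variables by size, as is done for pairwise independent sums [16], at the level $u=y/\sqrt\chi$. We have $D\le|Q_u-B_u^2|+(Q_y-Q_u)$. Also $\min(1,(s+s')^2)\le2s^2+2s'$ for $s,s'\ge0$. Hence, by (1),

$$
E\min(1,D^2/y^4)\le2\tau E\Big[\frac{\chi\min(a,u)^4}{y^4}+\frac{\min(a,y)^2-\min(a,u)^2}{y^2}\Big]. \tag{5}
$$

The bracket equals $\min(1,a^2/y^2,\chi a^4/y^4)$, whose mean is at least $T(y)$. Thus (4) with $k=2$ gives (3).

To compare the two controls we also need a lower bound for the SDRM. Suppose that $T(w)\le K(y/w)^pT(y)$ whenever $0<w\le y$. We claim that, with $c$ depending only on $K$ and $p$,

$$
P^0_\tau(y)\ge c\,\big[\Psi(y/B_y)+\min(1,\tau T(y))\big]. \tag{6}
$$

Put $\eta=\tau T(y)$. Keeping only the largest term and using (a), we get $P^0_\tau(y)\ge\frac12P(\max_t a_t^0>y)\ge\frac14\min(1,\eta)$. This settles the claim unless $\eta<\min(\eta_0,\Psi(x))$, where $\eta_0$ is a small constant.

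In that case $x^2\le2\ln(1/\eta)$. Clip at $w=y\eta^{1/(2p)}$. Then $B_y^2-B_w^2\le\tau y^2T(w)\le K\sqrt\eta\,y^2$. For small $\eta_0$, the number $x'=y/B_w$ therefore satisfies

$$
x'^2\le\frac{x^2}{1-K\sqrt\eta\,x^2}\le x^2+1 .
$$

Fact (c) applies to the clipped sum with $\lambda=\eta^{1/(2p)}x'$. Its tail at $y$ is thus at least $c\Psi(x')\ge c\Psi(x)$. By (a), removing the clipping loses at most a factor 2, and (6) follows.

Our main result identifies the daily distributions for which long-range correlations are necessary. Define

$$
K_F=\sup_{u>0}\frac{M(u)}{u^4T(u)}\in[1,\infty]. \tag{7}
$$

**(II)** *If $K_F<\infty$, every series with daily law $F$ satisfies $A(\tau)\le C\chi(\tau)$, with $C$ depending only on $K_F$. If $K_F=\infty$, then for every $\epsilon\in(0,1)$ there is a stationary ergodic series with daily law $F$ such that*

$$
\sum_{t\ne0}\sup_u|\rho_u(t)|\le\epsilon\qquad\text{and}\qquad\limsup_{\tau\to\infty}A(\tau)=\infty .
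$$

The first half now follows quickly. The expectation in (3) is at most $\chi M(y)/y^4\le K_F\chi T(y)$. Moreover $T(w)\le M(y)/w^4\le K_F(y/w)^4T(y)$ for $w\le y$, so (6) applies.

For the second half we assemble series from independent blocks, as in renewal models of long memory [17]. A block of type $j$ consists of $n_j$ absolute returns, each with law $F$. Given weights $\pi_j$ with sum 1, we tile the time axis by a stationary renewal process that chooses type $j$ with probability proportional to $\pi_j/n_j$. We fill the blocks independently and attach independent fair signs.

The resulting series is stationary and ergodic. A given day lies in a block of type $j$ with probability $\pi_j$, at a uniformly distributed position. If $n_j\ge2\tau$, the days $1,\dots,\tau$ therefore lie in a single block of type $j$ with probability at least $\pi_j/2$.

It suffices to find exchangeable blocks of lengths $2\tau_j\to\infty$ with two properties:

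- For any bounded function $\phi$, the correlation of $\phi(a_s)$ and $\phi(a_t)$ on distinct days of the block lies in $[0,2/\tau_j]$.
- At some return size, the $\tau_j$-day tail inside the block exceeds the SDRM tail by a factor $R_j\to\infty$.

Indeed, pass to a subsequence with $2^{-j}R_j\to\infty$, take $\pi_j=\epsilon2^{-j}/4$ for $j\ge1$, and give the remaining weight to one-day blocks. The correlations then sum to at most $4\sum_{j\ge1}\pi_j=\epsilon$, while $A(\tau_j)\ge\pi_jR_j/2\to\infty$. We use one construction for thin tails and another for thick tails.

The first construction gives blocks in which any $k$ days are independent. It applies whenever $T(w)\le w^{-p}$ along a sequence $w\to\infty$, for some $p>k+2$. Choose a bounded set $I$ with $h=F(I)\in(0,1)$ such that $v=E(a^2\mid a\in I)$ satisfies

$$
(p/2-1)(1-1/v)>k/2. \tag{8}
$$

If $a$ is unbounded, a distant interval of positive probability will do. If $a$ is bounded, take the part of its support above 1 and increase $p$.

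We make all $n$ days of a block fall in $I$ with probability of order $n^{-k/2}$. This order is known for $k$-wise independent bits [18], and we include a short derivation. Let $\nu$ be the binomial law of a count $N$ with parameters $n,h$, and let $z(N)=(N-nh)/\sqrt{nh(1-h)}$. By the central limit theorem, the matrix $E_\nu[z^{i+l};|z|\le1]$, $0\le i,l\le k$, has a positive definite limit. For large $n$ we can thus solve for a function $g=\mathbf 1_{|z|\le1}\sum_{l\le k}c_lz^l$ with

$$
E_\nu(gz^i)=z(n)^i\quad(0\le i\le k),\qquad |g|\le Cn^{k/2}.
$$

For $q=cn^{-k/2}$ with $c$ small, $(1-qg)\nu+q\delta_n$ is a probability law with the same first $k$ moments as $\nu$. Draw $N$ from it and mark $N$ days uniformly at random. Draw the $a_t$ independently from $F$, conditioned on $I$ on marked days and on its complement on the others. Any $i\le k$ given days are all marked with probability $E\binom Ni/\binom ni=h^i$. Hence any $k$ days are independent with law $F$.

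Now take $\tau=\lceil w^2\ln^2w\rceil$, $n=2\tau$ and $y^2=(p-2)\tau\ln\tau$. By (c), the event $N=n$ contributes at least

$$
cq\,\Psi\big(y/\sqrt{v\tau}\big)=\tau^{-k/2-(p/2-1)/v+o(1)}
$$

to the tail in the block. For the SDRM, truncation at $w$ and Bernstein's inequality give

$$
P^0_\tau(y)\le\tau T(w)+2\exp\Big(-\frac{y^2}{2\tau+2wy/3}\Big)\le\tau^{1-p/2+o(1)},
$$

since $wy/\tau\to0$. By (8) the ratio diverges. With $k=2$ and $p=5$, this proves (II) unless $T(y)\ge y^{-5}$ for all large $y$.

The second construction treats that remaining case. For large $y$ put

$$
u=\ln y,\qquad f(a)=\min(a,y)^2\mathbf 1_{a>u},\qquad \bar f=Ef\le1,\qquad V=Ef^2 .
$$

Then $u^2\bar f\le V\le y^2$, $V\ge M(y)-M(u)$ and $V\ge y^4T(y)\ge1/y$.

We claim that $V/(y^4T(y))$ is unbounded as $y\to\infty$. Suppose it were at most $K'$, and fix a large $s$. For almost every $y\in[s,e^s]$ we would have $M(y)-M(s)\le V\le K'yM'(y)/4$. Thus $[M(y)-M(s)]y^{-4/K'}$ would be nondecreasing on this interval. Since $M(2s)-M(s)\ge15s^4T(2s)\ge c/s$, it would follow that

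$$
M(e^s)-M(s)\ge\frac cs\Big(\frac{e^s}{2s}\Big)^{4/K'}\ge s^4\ge M(s).
$$

With $y=e^s$ this gives $M(y)\le2V\le2K'y^4T(y)$ for all large $y$. On bounded ranges the ratio in (7) is at most $1/T$, which is bounded. Hence $K_F<\infty$, a contradiction.

Let $y\to\infty$ along a sequence with $V/(y^4T(y))\to\infty$, and set

$$
\tau=\Big\lceil\frac{100y^2}{u^2}\Big\rceil,\qquad\theta=\frac{100y^2}{\tau V},\qquad q=\frac{\tau V}{10^4y^4}.
$$

Then $\theta\bar f\le1$, $q\to0$ and $q\theta y^2=1/100$. Therefore

$$
F_1=[1+\theta(f-\bar f)]F\qquad\text{and}\qquad F_2=\frac{F-qF_1}{1-q}
$$

are probability laws. Fill a block of length $2\tau$ with independent draws from $F_1$ with probability $q$, and from $F_2$ otherwise. Each day has law $F$. On distinct days,

$$
0\le\operatorname{Cov}(\phi(a_s),\phi(a_t))=\frac{q\theta^2}{1-q}\operatorname{Cov}_F(\phi,f)^2\le2q\theta^2V\operatorname{Var}\phi=\frac2\tau\operatorname{Var}\phi .
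$$

Under $F_1$, the sum of $f(a_t)$ over $\tau$ days has mean $m\ge\tau\theta V=100y^2$ and variance at most $y^2m$. By Chebyshev's inequality, $Q\ge50y^2$ with probability at least $0.96$. By (a), the tail of the block at $3y$ is at least $cq$.

For the SDRM, (3) with $\chi=1$ and the bound $M(y)\le V+u^4$ give

$$
P^0_\tau(y)\le C\big(e^{-cu^2}+q+u^2/y^2\big)\le C(q+u^2/y^2).
$$

Fact (b) then yields $P^0_\tau(3y)\le\tau T(y)+C(q^2+u^4/y^4)$. The first term is $o(q)$ by the choice of $y$. The others are $o(q)$ because $q\to0$ and $q\ge cy^{-3}u^{-2}$. This completes the proof of (II).

We say that $F$ has tail exponent $\alpha$ if $T(u)\asymp u^{-\alpha}$ for $u\ge1$. In that case $K_F<\infty$ exactly when $\alpha<4$. Also (6) applies with $p=\alpha$, and gives

$$
P^0_\tau(y)\ge c\big[\Psi(y/B_y)+\min(1,\tau y^{-\alpha})\big]. \tag{9}
$$

We find that 4 is the first in a sequence of thresholds.

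**(III)** *Let $F$ have tail exponent $\alpha>2$, and let $k\ge2$ be even. If $\alpha<k+2$, then $A(\tau)$ is bounded for every series whose absolute returns are $k$-wise independent. If $\alpha>k+2$, it is unbounded for some stationary ergodic series with this property.*

The second statement follows from the first construction above, since tiling preserves $k$-wise independence. For the first statement, (II) covers $\alpha<4$, so assume $4\le\alpha<k+2$. Then $k\ge4$, $\alpha<2k$, and $M(y)\le C\ln(2y)$ for $y\ge1$.

For $y^2<\tau$, the right side of (9) is bounded below. For $y^2\ge\tau$, we use that the $k$th central moment of $Q_y$ is the same as for independent days. Rosenthal's inequality [19] bounds it by a constant times the sum of the $k$th moments plus the $(k/2)$th power of the variance. Hence

$$
\frac{ED^k}{y^{2k}}\le C\,\frac{\tau E\min(a,y)^{2k}+(\tau M(y))^{k/2}}{y^{2k}}\le C\tau\big[y^{-\alpha}+y^{-k-2}\ln^{k/2}(2y)\big]\le C\tau y^{-\alpha}.
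$$

Equations (4) and (9) finish the proof.

We now turn to the range that contains the observed exponent, and determine the size of the effect.

**(IV)** *Let $F$ have tail exponent $2<\alpha<4$, and put $\beta=\alpha/2-1$. Every series with daily law $F$ satisfies*

$$
A(\tau)\le C\chi(\tau)^\beta , \tag{10}
$$

*and for all integers $1\le n\le\tau$ some such series has $\chi(\tau)\le n$ and $A(\tau)\ge cn^\beta$. If $\rho_u(t)\asymp t^{-\gamma}$ uniformly in $u$ and $t\ge1$, with $0<\gamma<1$, then*

$$
c\,\tau^{\max(0,\,\beta-\gamma)}\le A(\tau)\le C\,\tau^{(1-\gamma)\beta}. \tag{11}
$$

*For every $\Delta$ between these two exponents, endpoints included, some stationary ergodic series with such correlations has $A(\tau)=\tau^{\Delta+o(1)}$. If $\gamma>\beta$, one of them has bounded $A(\tau)$.*

For all $u>0$ we have $M(u)\le Cu^{4-\alpha}$ and $E(a^2-u^2)_+\le Cu^{2-\alpha}$. With $u=y/\sqrt\chi$ it follows that

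$$
\Lambda(y):=\tau E\min\Big(\frac{a^2}{y^2},\frac{\chi a^4}{y^4}\Big)=\tau\Big[\frac{\chi M(u)}{y^4}+\frac{E(a^2-u^2)_+}{y^2}\Big]\le C\chi^\beta\tau y^{-\alpha}. \tag{12}
$$

Together with (3) and (9), this proves (10). It also gives the upper bound in (11), where $\chi\asymp\tau^{1-\gamma}$. Applied to the SDRM, it gives $P^0_\tau(y)\le C[\Psi(y/\sqrt\tau)+\tau y^{-\alpha}]$.

For the lower bound in (11), fact (a) gives $P(Q>z)\le CP^\pm_\tau(\sqrt z/2)\le CA(\tau)P^0_\tau(\sqrt z/2)$. Also $Q_u\le\min(Q,\tau u^2)$. For large $u$, the assumption on $\rho_u$ therefore yields

$$
c\,\tau^{2-\gamma}u^{4-\alpha}\le EQ_u^2\le\int_0^{\tau u^2}2zP(Q>z)\,dz\le CA(\tau)\big[\tau^2+\tau(\tau u^2)^{2-\alpha/2}\big].
$$

Letting $u\to\infty$ gives $A(\tau)\ge c\tau^{\beta-\gamma}$, and we already know that $A\ge1$.

To show sharpness, we divide the days into clusters by a stationary random partition. All days in a cluster share one absolute return, drawn from $F$ independently of the partition and of the other clusters. Then $\rho_u(t)$ is the probability that days $0$ and $t$ belong to the same cluster. Let $\ell_i$ be the sizes of the clusters restricted to the days $1,\dots,\tau$. We claim that

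$$
A(\tau)\asymp Z(\tau):=\tau^{-1}E\sum_i\ell_i^{1+\beta}. \tag{13}
$$

Condition on the partition, and repeat the splitting in (5) at the level $u_i=y/\sqrt{\ell_i}$ in cluster $i$. Since the clusters are independent,

$$
E\min(1,D^2/y^4)\le2\sum_i\Big[\frac{\ell_i^2M(u_i)}{y^4}+\frac{\ell_iE(a^2-u_i^2)_+}{y^2}\Big]\le Cy^{-\alpha}\sum_i\ell_i^{1+\beta}.
$$

Averaging over the partition and using (4) and (9) gives $A\le CZ$.

Conversely, fix $\tau$ and let $y$ be large. Some cluster contributes more than $4y^2$ to $Q$ with conditional probability at least $\frac12\sum_iT(2y/\sqrt{\ell_i})$. By (a), $P^\pm_\tau(y)\ge cZ\tau y^{-\alpha}$, while $P^0_\tau(y)\le C\tau y^{-\alpha}$. This proves (13).

If the clusters are consecutive blocks of fixed length $n\le\tau$, then $\chi\le n$. At most $3\tau/n$ of them meet the window, so $Z\ge(n/3)^\beta$ by convexity. Hence (10) is sharp.

To obtain power-law correlations, fix $\kappa\in[0,\gamma]$. For $j\ge1$ let $\omega_j=2^{-\kappa j}$ if $\kappa>0$, and $\omega_j=\max(j^{-2},2^{-\gamma j})$ if $\kappa=0$. Tile time with blocks of lengths $2^j$ and weights $\pi_j\propto\omega_j$. In a block of type $j$, give each day an independent uniform label out of $L_j=\lceil\omega_j2^{\gamma j}\rceil$. Days with the same block and label form a cluster. For every $\kappa$,

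$$
\rho_u(t)=\sum_j\frac{\pi_j}{L_j}\,(1-2^{-j}t)_+\asymp t^{-\gamma}.
$$

Put $\Delta_\kappa=(1-\gamma)\beta-\kappa(1-\beta)$, which is less than $\beta$. The quantity $Z$ is the mean of $\ell^\beta$ for the cluster containing a uniformly chosen day of the window. By concavity,

$$
Z\le1+C\sum_j\omega_j\Big(\frac{\min(2^j,\tau)}{L_j}\Big)^\beta\le1+C\sum_j2^{(\Delta_\kappa-\beta)j}\min(2^j,\tau)^\beta .
$$

This is $O(\tau^{\Delta_\kappa})$, $O(\ln\tau)$ or $O(1)$ according as $\Delta_\kappa$ is positive, zero or negative.

For a lower bound take $2\tau\le2^j<4\tau$. With probability at least $\pi_j/2$ the window lies in one block of type $j$, and so meets at most $L_j$ clusters. Thus $Z\ge c\,\omega_j(\tau/L_j)^\beta=\tau^{\Delta_\kappa+o(1)}$, and also $Z\ge1$. As $\kappa$ runs from $0$ to $\gamma$, $\Delta_\kappa$ runs from $(1-\gamma)\beta$ to $\beta-\gamma$. This completes the proof of (IV).

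So far the signs have been shuffled. In the original series they may be skewed and may affect later volatility. We find that this leaves the upper bound essentially intact, provided the mean return cannot be predicted from the past.

**(V)** *Let $r_t$ be stationary martingale differences with any daily law of unit variance, and define $\Lambda$ as in (12). For $0<w\le y$, with an absolute constant $C$,*

$$
\Psi\Big(\frac{y+w}{\sqrt\tau}\Big)-C\Lambda(w)\le P_\tau(y)\le\Psi\Big(\frac{y-w}{\sqrt\tau}\Big)+C\Lambda(w). \tag{14}
$$

*If $F$ has tail exponent $2<\alpha<4$, then for $0<\delta<1$ and all $\tau,x,y$,*

$$
P_\tau(x\sqrt\tau)\le\Psi((1-\delta)x)+\frac{C}{(\delta x)^\alpha}\Big(\frac\chi\tau\Big)^\beta,\qquad
P_\tau(y)\le C_\delta\,\chi^\beta P^0_\tau((1-\delta)y). \tag{15}
$$

We follow the embedding method of Heyde and Brown [20]. Let $u=w/\sqrt\chi$ and $H=E(a^2-u^2)_+$, so that $\Lambda(w)=\tau[\chi M(u)/w^4+H/w^2]$. Let $b_t$ be $r_t$ clipped to $[-u,u]$, let $\mu_t$ be its conditional mean given the past, and put $d_t=b_t-\mu_t$.

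The conditional mean of $r_t-b_t$ is $-\mu_t$, and $E(r_t-b_t)^2\le H$. Jensen's inequality therefore gives

$$
E\mu_t^2\le H,\qquad E(r_t-d_t)^2\le H,\qquad E\mu_t^4\le M(u),\qquad Ed_t^4\le16M(u).
$$

The $r_t-d_t$ are martingale differences, so $P(|\sum(r_t-d_t)|>w/2)\le4\tau H/w^2\le4\Lambda(w)$. Next,

$$
\sum d_t^2-\tau=(Q_u-B_u^2)-2\sum d_t\mu_t-\Big(\tau H+\sum\mu_t^2\Big). \tag{16}
$$

The first term on the right has second moment at most $\chi\tau M(u)$. The second is a martingale, with second moment at most $16\tau M(u)$. The last has mean absolute value at most $2\tau H$.

The Skorokhod embedding theorem [21] realizes $(d_t)$, in law, as the increments of a Brownian motion $W$ between successive stopping times. The durations $\vartheta_t$ satisfy $E\vartheta_t^2\le CEd_t^4$, and the $\vartheta_t-d_t^2$ are martingale differences. Thus $\Theta=\sum\vartheta_t$ obeys $E(\Theta-\sum d_t^2)^2\le C\tau M(u)$.

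The function $\psi(s)=\min(s,s^2)$ satisfies $\psi(s+s')\le4\psi(s)+4\psi(s')$. Combining the last estimate with (16) gives

$$
E\psi(|\Theta-\tau|/w^2)\le C\Lambda(w).
$$

Now $X=W(\Theta)-W(\tau)=\int(\mathbf 1_{s\le\Theta}-\mathbf 1_{s\le\tau})\,dW_s$ is the final value of a continuous martingale with total quadratic variation $|\Theta-\tau|$. The Burkholder–Gundy inequality [22] states that $E\Gamma(|X|)\le CE\Gamma(|\Theta-\tau|^{1/2})$ for continuous increasing $\Gamma$ with $\Gamma(0)=0$ and $\Gamma(2s)\le16\Gamma(s)$. Taking $\Gamma(s)=\psi(s^2/w^2)$ gives $P(|X|>w/2)\le C\Lambda(w)$. Since $W(\tau)$ is Gaussian with variance $\tau$, this proves (14).

The first bound in (15) is (14) with $w=\delta y$, combined with (12). For the second, use $w=\delta y/2$ and (9). The ratio $B_y^2/\tau$ does not depend on $\tau$ and tends to 1 as $y\to\infty$, so the Gaussian terms compare correctly for $y\ge y_0(\delta)$. For smaller $y$, the right side of (9) is bounded below.

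These results have a simple reading for the observed exponent $\alpha=3$. The $x^{-3}$ tail of the rescaled SDRM has an amplitude of order $\tau^{-1/2}$. Correlations can at most replace $\tau$ by an effective number of days $\tau/\chi$. If they decay exponentially, uniformly in the clipping level, they change only a constant. If they decay as $t^{-\gamma}$, the amplitude can fall as slowly as $\tau^{-\gamma/2+o(1)}$. They must produce unbounded amplification when $\gamma<1/2$, and need not when $\gamma>1/2$.

The bounds also connect two known extremes. At $y=\tau$, (15) has order $\chi^\beta\tau^{1-\alpha}$. For $\chi=1$ this is Nagaev's rate for independent variables [4]. For $\chi=\tau$ it is $\tau^{-\alpha/2}$, the exponent found by Lesigne and Volný for general martingales [7]. Other martingale inequalities require control of the conditional variances given the entire past [9,10], and recent deviation bounds for stationary series use weak dependence coefficients [11,12].

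The closest earlier work on the comparison with independent data is that of Mikosch and Wintenberger [8]. They obtain exact limiting constants beyond the Gaussian region, under joint regular variation, anti-clustering and a negligibility condition on the small values. We do not obtain exact constants. Our bounds instead use only two-point correlations, allow arbitrary long memory, and hold at all lags and return sizes. We are not aware of an earlier form of the criterion (II) or of the exponent range (11).

We add three comments on interpretation. First, the relevant correlations are those of the clipped squares at all levels. The usual autocorrelation of $|r_t|$ does not establish our hypotheses, and we have not tested them on data. Second, amplification concerns rare events. If $\chi/\tau\to0$, then $\Lambda(\delta\sqrt\tau)\to0$, and (14) shows that the center of the distribution still becomes Gaussian. Third, (I)–(IV) need no assumption on the original signs, whereas (V) excludes a predictable mean, and so does not cover the short-range sign effects discussed in ref. [5].

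In summary, long-range volatility correlations are necessary for unbounded amplification of the tails precisely when $K_F<\infty$. This includes the inverse cubic law, for which the explanation proposed in ref. [5] becomes a theorem with sharp exponents. It excludes Gaussian, lognormal and exponentially truncated Lévy distributions. For those, the first construction applies with every $k$, so amplification can occur even when all volatility correlations up to any prescribed order vanish.

---

[1] B. B. Mandelbrot, J. Bus. **36**, 394 (1963).

[2] P. Gopikrishnan, V. Plerou, L. A. N. Amaral, M. Meyer and H. E. Stanley, Phys. Rev. E **60**, 5305 (1999).

[3] Y. Liu, P. Gopikrishnan, P. Cizeau, M. Meyer, C.-K. Peng and H. E. Stanley, Phys. Rev. E **60**, 1390 (1999).

[4] S. V. Nagaev, Ann. Probab. **7**, 745 (1979).

[5] G. M. Viswanathan, U. L. Fulco, M. L. Lyra and M. Serva, arXiv:cond-mat/0112484.

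[6] J.-P. Bouchaud and M. Potters, *Theory of Financial Risk and Derivative Pricing*, 2nd ed. (Cambridge University Press, 2003).

[7] E. Lesigne and D. Volný, Stoch. Process. Appl. **96**, 143 (2001).

[8] T. Mikosch and O. Wintenberger, arXiv:1206.1395; see also T. Mikosch and I. Rodionov, arXiv:2009.05790.

[9] F. Merlevède and M. Peligrad, arXiv:1103.3242.

[10] X. Fan and D. Giraudo, arXiv:1909.05584; M. Mollenhauer and C. Fiedler, arXiv:2512.10012.

[11] J. Dedecker, F. Merlevède and E. Rio, arXiv:2307.02255.

[12] M. Jirak, arXiv:2612.00524.

[13] I. Pinelis, Ann. Statist. **22**, 357 (1994).

[14] M. Ledoux and M. Talagrand, *Probability in Banach Spaces* (Springer, 1991), Theorem 4.4 and Proposition 6.7.

[15] X. Fan, I. Grama and Q. Liu, arXiv:1210.2198, Theorem 2.2. The independent case goes back to Cramér and Feller.

[16] P. Chen, P. Bai and S. H. Sung, J. Math. Anal. Appl. **419**, 1290 (2014).

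[17] M. S. Taqqu and J. B. Levy, in *Dependence in Probability and Statistics* (Birkhäuser, 1986).

[18] R. Peled, A. Yadin and A. Yehudayoff, arXiv:0801.0059; I. Benjamini, O. Gurel-Gurevich and R. Peled, arXiv:1201.3261.

[19] H. P. Rosenthal, Israel J. Math. **8**, 273 (1970).

[20] C. C. Heyde and B. M. Brown, Ann. Math. Statist. **41**, 2161 (1970).

[21] O. Kallenberg, *Foundations of Modern Probability*, 2nd ed. (Springer, 2002), Chap. 14.

[22] D. L. Burkholder and R. F. Gundy, Acta Math. **124**, 249 (1970); D. Revuz and M. Yor, *Continuous Martingales and Brownian Motion*, 3rd ed. (Springer, 1999), Sec. IV.4.
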